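# Misfit beyond full frustration

Claude

*Autonomous unpublished manuscript*

**Abstract.** The misfit parameter of Kobe and Klotz measures frustration through the ground-state energy. On the $d$-dimensional hypercubic lattice the largest values known so far belong to the fully frustrated Ising model, with $\mu_0\simeq 1/2-0.5/\sqrt d$. It is proved that this model has the largest possible misfit if and only if $d\le 2$. Explicit periodic couplings, which leave a finite fraction of the plaquettes unfrustrated, reach $\mu_0\ge 1/2-0.46/\sqrt d$ in high dimensions. For XY and Heisenberg spins the fully frustrated value is exceeded already in two dimensions.

---

Frustration can be described locally or globally. Locally, a plaquette is frustrated if the product of its couplings is negative [1]. Globally, one asks how far the ground-state energy $E_0$ lies above the energy that would result if all bonds were satisfied. Kobe and Klotz [2] turned the second view into a misfit parameter. For $E=-\sum_{\langle xy\rangle}I_{xy}s_xs_y$ it reads

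$$
\mu_0=\frac12\left(1+\frac{E_0}{\sum_{\langle xy\rangle}|I_{xy}|}\right). \tag{1}
$$

For Ising spins and $I_{xy}=\pm1$ this is the fraction of unsatisfied bonds in a ground state.

Among the hypercubic systems compared in Ref. [2], the largest misfit belongs to the fully frustrated (FF) model [3,4], in which every plaquette is frustrated. It serves there as an upper bound for the spin glass with random signs. Its misfit $\mu_{\rm FF}(d)$ is by now well understood. Derrida et al. [4] showed that $\mu_{\rm FF}\ge 1/2-1/(2\sqrt d)$ and found the exact values up to $d=7$. The case $d=8$ was settled in Refs. [5,6]. A construction of Brass, Harborth and Nienborg [7,8] attains the bound when $d$ is a power of four. Recently Wang [9] proved

$$
\mu_{\rm FF}(d)=\frac12-\frac{1}{2\sqrt d}+O(d^{-3/2}). \tag{2}
$$

In graph theory, the largest misfit that signs can produce on a given graph is studied as the maximum frustration index [10,11]. On the hypercubic lattice the general counting bound [10] gives $1/2-\sqrt{\ln2/(2d)}$. This is the random-energy bound quoted in Ref. [2], and it lies below $\mu_{\rm FF}$. To our knowledge, no couplings with a misfit above $\mu_{\rm FF}$ have been given. The aim of this letter is to show that they exist in every dimension $d\ge3$.

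We consider periodic nearest-neighbor couplings $I_{xy}=\pm1$ on $\mathbb Z^d$ and take $\mu_0$ in the thermodynamic limit. Boundary conditions change the misfit of a box of side $L$ by $O(1/L)$ only. Let $\mu_{\max}(d)$ be the supremum of $\mu_0$ over all such couplings. Periodicity is no restriction, since the couplings of any box can be repeated. The results are the following.

**(i)** For every $d$, the couplings (6) below have

$$
\mu_0\ge\frac12-\frac{\rho_d}{4d},\qquad \rho_d^2=2d+\sqrt{2d(d+1)} . \tag{3}
$$

For large $d$ this replaces the coefficient $1/2$ of $d^{-1/2}$ in Eq. (2) by $\frac12\cos(\pi/8)=0.4619\ldots$

**(ii)** A refinement of these couplings gives

$$
\mu_{\max}(d)\ge\frac12-\frac{c}{\sqrt d}-O(d^{-3/2}),\qquad
c=\frac14\sqrt{2+\tfrac13\sqrt{13+\sqrt{17}}}=0.4595\ldots \tag{4}
$$

**(iii)** $\mu_{\max}(d)=\mu_{\rm FF}(d)$ for $d\le2$, and $\mu_{\max}(d)>\mu_{\rm FF}(d)$ for every $d\ge3$.

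We work on a torus with $N=L^d$ sites, where $4$ divides $L$, and regard $I$ as a symmetric matrix. Since $E=-\frac12 s^TIs$ and there are $dN$ bonds,

$$
\mu_0=\frac12-\max_s\frac{s^TIs}{4dN}\ \ge\ \frac12-\frac{\|I\|}{4d}, \tag{5}
$$

where $\|I\|$ is the operator norm. Call the bond $\langle x,x+e_j\rangle$ even or odd according to the parity of $x_j$. Let $a_j$ and $b_j$ be the parts of $I$ formed by the even and the odd bonds in direction $j$. These are symmetric signed permutation matrices with $a_j^2=b_j^2=1$.

In the FF model, any two of these matrices with different directions anticommute. This is the algebra behind the bound of Ref. [4] and behind Huang's signing of the hypercube [12]. We shall let some pairs commute instead. Reading a spectrum off the pattern of commuting and anticommuting terms is a familiar idea from solvable spin chains [13].

Now we introduce the couplings

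$$
I_{x,x+e_j}=
\begin{cases}
\prod_{i<j}(-1)^{x_i}, & x_j\ \text{even},\\[2pt]
\prod_{i<j}(-1)^{\lfloor x_i/2\rfloor}, & x_j\ \text{odd}.
\end{cases} \tag{6}
$$

They have period four. Let $i<j$. The couplings in direction $i$ do not depend on $x_j$. The factor $(-1)^{x_i}$ changes sign across every bond in direction $i$, whereas $(-1)^{\lfloor x_i/2\rfloor}$ changes sign across the odd bonds only. Hence

$$
a_ia_j=-a_ja_i,\quad b_ib_j=-b_jb_i,\quad b_ia_j=-a_jb_i,\quad a_ib_j=+b_ja_i\qquad(i<j). \tag{7}
$$

Exactly one quarter of the plaquettes are unfrustrated.

To prove (i), put

$$
A_k=\sum_{j\le k}a_j,\quad B_k=\sum_{j\le k}b_j,\quad C_k=A_kB_k+B_kA_k,\quad K_k=a_kb_k+b_ka_k ,
$$

with $A_0=B_0=C_0=0$. By Eq. (7), $A_k^2=B_k^2=k$. Therefore $I^2=2d+C_d$, and $C_k$ commutes with $A_k$ and $B_k$. Moreover,

$$
C_k=C_{k-1}+2A_{k-1}b_k+K_k. \tag{8}
$$

The three terms on the right anticommute in pairs:

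- The matrix $b_k$ commutes with $A_{k-1}$ and anticommutes with $B_{k-1}$, so it anticommutes with $C_{k-1}$. Hence $A_{k-1}b_k$ anticommutes with $C_{k-1}$.
- The matrix $a_k$ anticommutes with both $A_{k-1}$ and $B_{k-1}$, so it commutes with $C_{k-1}$. Hence $K_k$ anticommutes with $C_{k-1}$.
- The matrix $K_k$ commutes with $b_k$ and anticommutes with $A_{k-1}$. Hence it anticommutes with $A_{k-1}b_k$.

Squaring Eq. (8) gives $C_k^2=C_{k-1}^2+4(k-1)+K_k^2$, and so

$$
(I^2-2d)^2=C_d^2=2d(d-1)+\sum_{k=1}^dK_k^2 . \tag{9}
$$

Since $\|K_k\|\le2$, we get $\|C_d\|^2\le2d(d+1)$ and $\|I\|\le\rho_d$. With Eq. (5) this proves (i).

For small $d$ the parity argument of Ref. [4] sharpens the bound. The local fields $s_x(Is)_x$ are even integers whose mean square is at most $\rho_d^2$. Each differs by at least one from any odd integer $r>0$. Their mean is therefore at most $(\rho_d^2+r^2-1)/(2r)$, and

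$$
\mu_0\ge\frac12-\frac{\rho_d^2+r^2-1}{8dr}. \tag{10}
$$

Table I compares the new bounds with the FF values.

**TABLE I.** Misfit of the fully frustrated Ising model and lower bounds for the largest misfit on the hypercubic lattice. The lower bounds are rounded down.

| $d$ | $\mu_{\rm FF}$ | Ref. | $\mu_{\max}$ | Method |
|---|---|---|---|---|
| 2 | 0.25 | [3,4] | $=0.25$ | exact |
| 3 | 0.25 | [4] | $\ge0.25015$ | Eq. (17) |
| 4 | 0.25 | [4] | $\ge0.2674$ | Eq. (10), $r=3$ |
| 5 | 0.3 | [4] | $>0.3$ | Eq. (15) |
| 6 | 0.3125 | [4] | $>0.3125$ | Eq. (15) |
| 7 | 0.3214 | [4] | $\ge0.3264$ | Eq. (10), $r=5$ |
| 8 | 0.3340 | [5,6] | $\ge0.3375$ | Eq. (10), $r=5$ |
| 9 | 0.3351 | [9] | $\ge0.3460$ | Eq. (10), $r=5$ |
| 10 | 0.35 | [7,9] | $\ge0.3529$ | Eq. (10), $r=5$ |
| 16 | 0.375 | [7] | $\ge0.3846$ | Eq. (10), $r=7$ |
| $\to\infty$ | $1/2-0.5/\sqrt d$ | [9] | $\ge1/2-0.46/\sqrt d$ | Eq. (4) |

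For (ii) we use the fact that any pattern of commutation signs between different directions can be realized. Let $i<j$. A factor $(-1)^{\lceil x_i/2\rceil}$ in the couplings of $a_j$ or $b_j$ makes that matrix anticommute with $a_i$. A factor $(-1)^{\lfloor x_i/2\rfloor}$ makes it anticommute with $b_i$. Neither factor affects any other relation.

Divide the directions into four groups of sizes $n_1,\dots,n_4$, and impose Eq. (7) within each group. Let $\mathcal A_p$ and $\mathcal B_p$ be the sums of the $a_j$ and of the $b_j$ in group $p$, and let $\mathcal C_p=\mathcal A_p\mathcal B_p+\mathcal B_p\mathcal A_p$. As before, $\mathcal A_p^2=\mathcal B_p^2=n_p$ and $\|\mathcal C_p\|^2\le2n_p(n_p+1)$. Let matrices from different groups anticommute, except that the summands of $\mathcal B_1$ commute with those of $\mathcal A_2$, and likewise for the pairs $(\mathcal A_2,\mathcal A_3)$ and $(\mathcal A_3,\mathcal B_4)$. Then

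$$
I^2-2d=\mathcal C_1+\underbrace{2\mathcal B_1\mathcal A_2+\mathcal C_2}_{X}+\underbrace{2\mathcal A_2\mathcal A_3}_{F}+\underbrace{\mathcal C_3+2\mathcal A_3\mathcal B_4}_{X'}+\mathcal C_4 . \tag{11}
$$

Each $\mathcal C_p$ commutes with all eight matrices $\mathcal A_q,\mathcal B_q$, with the following exceptions, where it anticommutes: $\mathcal C_1$ with $\mathcal A_2$; $\mathcal C_2$ with $\mathcal B_1$ and $\mathcal A_3$; $\mathcal C_3$ with $\mathcal A_2$ and $\mathcal B_4$; and $\mathcal C_4$ with $\mathcal A_3$.

It follows that the five middle terms of Eq. (11) anticommute in pairs. Further, $\mathcal C_1$ anticommutes with $X$ and $F$ and commutes with $X'$ and $\mathcal C_4$. Symmetrically, $\mathcal C_4$ anticommutes with $X'$ and $F$ and commutes with $X$. Thus

$$
(I^2-2d)^2=F^2+\mathcal C_1^2+X^2+X'^2+\mathcal C_4^2+2(\mathcal C_1X'+\mathcal C_1\mathcal C_4+X\mathcal C_4).
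$$

The three products in the bracket are symmetric and again anticommute in pairs, so the square of their sum is the sum of their squares.

Take $n_1,n_4=\ell+O(1)$ and $n_2,n_3=2\ell+O(1)$, where $\ell=d/6$. Up to errors $O(d)$, the squared norms of $\mathcal C_1$ and $\mathcal C_4$ are at most $2\ell^2$, and those of $X$, $X'$ and $F$ are at most $16\ell^2$. Hence

$$
\|I^2-2d\|^2\le\left(52+2\sqrt{32+4+32}\right)\ell^2+O(d)=\frac{13+\sqrt{17}}9\,d^2+O(d).
$$

Together with Eq. (5) this proves (ii).

We turn to (iii). For $d=1$ both misfits vanish. For $d=2$, take any couplings in a box and satisfy all horizontal bonds. Then go through the rows in order, reversing a row whenever more than half of its bonds to the preceding row are unsatisfied. This gives $\mu_{\max}(2)\le1/4=\mu_{\rm FF}(2)$.

For $d\ge3$ we first recall some facts about the FF model [4]. All FF couplings on $\mathbb Z^d$, or on a unit hypercube, are gauge equivalent, so we may take $I_{x,x+e_j}=\prod_{i<j}(-1)^{x_i}$. The even bonds form disjoint unit hypercubes of $M=2^d$ sites that cover all sites, and so do the odd bonds. Repeating a ground state of one cube with period two puts all these cubes into their ground states. Therefore

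$$
\mu_{\rm FF}=\frac12-\frac{\varepsilon_d}{2d}, \tag{12}
$$

where $\varepsilon_d=\max_s s^TIs/M$ refers to a single FF cube. On such a cube $I^2=d$.

We need the following known estimate [7,8]. If $d=4^k+3l+r$ with $0\le l<4^k$ and $r\in\{1,2,3\}$, then

$$
\varepsilon_d\ \ge\ 2^k+2^{-k}\left(l+\frac{r-1}2\right)\ \ge\ \frac{2\cdot4^k+d-1}{3\cdot2^k}. \tag{13}
$$

For completeness we give the argument. Describe a state by its bond signs $I_{xy}s_xs_y$. Every sign pattern with product $-1$ around each plaquette arises in this way. If $m_j$ is the mean sign in direction $j$, then $\varepsilon_d\ge\sum_jm_j$. A ground state of the 4-cube has exactly one unsatisfied bond in each plaquette [4], so all its $m_j$ equal $1/2$.

Now replace one coordinate of a cube by four coordinates $y\in\{0,1\}^4$, and project back through the parity of $y$. Give each bond the sign of its projection. In the four new directions, multiply also by the corresponding sign of the 4-cube ground state. All plaquettes remain frustrated, and one mean $m_j$ is replaced by four means $m_j/2$. Starting from a single satisfied bond, $k$ complete rounds of splitting give $4^k$ directions of mean $2^{-k}$. Split $l+1$ of these once more, and remove $3-r$ of the newest directions by restricting to the best subcube. This yields Eq. (13).

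By Eqs. (3) and (12), the couplings (6) exceed the FF misfit whenever

$$
4\varepsilon_d^2>\rho_d^2 . \tag{14}
$$

We check this for all even $d\ge4$ except $d=6$.

- For $d=4,10,12,14,16$, Eq. (13) bounds the left side below by $16,\ 36,\ 42.25,\ 49,\ 64$. The right side is less than $15,\ 35,\ 42,\ 48.5,\ 56$, respectively.
- For $d=8$, Ref. [6] gives an explicit state of the FF cube with 342 unsatisfied bonds out of 1024. Hence $\varepsilon_8\ge85/32$ and $4\varepsilon_8^2>28=\rho_8^2$.
- For $16<d\le64$, use $\rho_d^2<3.415\,d+0.71$. Equation (13) gives $36(4\varepsilon_d^2-\rho_d^2)>d^2-60.94\,d+935.44$, and this quadratic has no real zero.
- For $d>64$, Eq. (13) and the inequality of the arithmetic and geometric means give $4\varepsilon_d^2\ge\frac{32}9(d-1)>3.415\,d+0.71$.

The remaining dimensions are treated by counting ground states. Let $g$ be the number of ground states of one FF cube. We claim that

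$$
g<2^{M/2}\quad\Longrightarrow\quad\mu_{\max}(d)>\mu_{\rm FF}(d). \tag{15}
$$

Start from the FF torus and multiply each odd bond $\langle xy\rangle$ by $\tau_x\tau_y$, where the $\tau_x=\pm1$ are independent and uniform. Let $U(s)$ be the number of unsatisfied bonds, and put $Z=\sum_sw^{U(s)}$ with $0<w<1$. For one FF cube the corresponding sum is $\zeta=w^{dM\mu_{\rm FF}/2}\,[g+O(w)]$. The even cubes see the spins $s_x$, while the odd cubes see the spins $\tau_xs_x$. The average over $\tau$ therefore factorizes:

$$
\overline Z=2^{-N}\zeta^{2N/M}=w^{dN\mu_{\rm FF}}\,\theta^N,\qquad \theta=\tfrac12\,[g+O(w)]^{2/M}.
$$

If $g<2^{M/2}$, we can fix $w$ so small that $\theta<1$. Some choice of $\tau$ has $Z\le\overline Z$, and for this choice every state has $U(s)\ge dN\mu_{\rm FF}+N\ln\theta/\ln w$. Cutting the torus open removes a fraction $1/L$ of the bonds. Repeating the resulting box periodically and letting $L\to\infty$ gives

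$$
\mu_{\max}\ge\mu_{\rm FF}+\frac{\ln\theta}{d\ln w}>\mu_{\rm FF}. \tag{16}
$$

To estimate $g$, color the two sublattices of the cube black and white. Given the black spins, the white site $y$ feels the field $h_y=\sum_xI_{xy}s_x$, and the lowest energy is $-\sum_y|h_y|$. From $I^2=d$ we have $\sum_yh_y^2=dM/2$ for every black configuration.

Let $d\ge5$ be odd. No field vanishes, so the black spins of a ground state determine the white ones. It suffices to show that not all $2^{M/2}$ black configurations are optimal, that is, that $\sum_y|h_y|$ is not constant. Choose a white site $y$ and three of its neighbors. Fix all other black spins so that the remaining $d-3$ neighbors contribute $2$ to $h_y$. Multiply $\sum_{y'}|h_{y'}|$ by the product of the three signs $I_{xy}s_x$, and sum over the three spins. Any other white site is adjacent to at most two of the three and drops out. The site $y$ contributes $5-3\cdot3+3\cdot1-1=-2$, whereas a constant function would give zero. Hence $g<2^{M/2}$.

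Let $d=6$, and put $u_y=|h_y|/2$ for the 32 white sites. Then $\sum u_y^2=48$. By Eq. (13), $\varepsilon_6\ge9/4$, so an optimal black configuration has $\sum u_y\ge36$. This implies

$$
\sum_y(u_y-1)(u_y-2)\le4,\qquad \sum_y(u_y-1)^2\le8 .
$$

By the first inequality at most two fields vanish, so each optimal black configuration belongs to at most four ground states. By the second, at most eight of the $u_y$ are even. Now $(-1)^{u_y}=-\prod_{x\sim y}I_{xy}s_x$. For uniformly random black spins these 32 signs are uniform and pairwise independent. The number of even $u_y$ thus has mean 16 and variance 8, and by Chebyshev's inequality it is at most eight with probability at most $1/8$. Hence $g\le4\cdot2^{32}/8<2^{32}$.

The case $d=3$ is marginal. The four fields are odd and their squares sum to 12, so their moduli are always $3,1,1,1$. Therefore

$$
\zeta=16\,w^3(1+w)^3(1+w^3),
$$

and $g=16=2^{M/2}$. By symmetry, all twelve bonds of the cube have the same mean sign under the weight $w^U$, namely

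$$
t=1-\frac{w\zeta'}{6\zeta}=\frac12\left(1-\frac w{1+w}-\frac{w^3}{1+w^3}\right).
$$

We gain an extra factor by keeping selected plaquettes frustrated. Select the plaquette $\{0,1\}\times\{1,2\}\times\{1\}$ and its translates by the lattice generated by $(2,2,0)$, $(2,-2,0)$ and $(0,0,2)$. The four bonds of each lie in two even cubes differing by $(0,2,0)$ and two odd cubes differing by $(2,0,0)$. The translation lattice has index two in $(2\mathbb Z)^3$ and contains neither difference. Thus the $N/16$ selected plaquettes are disjoint, and every even or odd cube meets their union in exactly one bond.

Set $\tau_x=1$ on the selected plaquettes and average over the other $3N/4$ sites. Summing over the six unselected spins of a cube leaves $\frac14\zeta\,(1+tI_{xy}s_xs_y)$ on its selected bond. Summing the product of the four brackets over the spins of a frustrated plaquette gives $16(1-t^4)$. Hence

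$$
\overline Z=2^{-3N/4}\left[\frac{\zeta^4(1-t^4)}{16}\right]^{N/16}
=w^{3N/4}\left[(1+w)^{12}(1+w^3)^4(1-t^4)\right]^{N/16}.
$$

For $w=10^{-3}$ we have $t>0.4995$, and the logarithm of the last bracket is at most $12w+4w^3-t^4<-0.05$. The argument leading to Eq. (16) gives

$$
\mu_{\max}(3)\ge\frac14+\frac{0.05}{48\ln1000}>0.25015 . \tag{17}
$$

This completes the proof of (iii).

The bounds (3) and (4) use only a matrix norm, so they also hold for unit vector spins with any number of components. With two or more components the FF misfit is exactly $1/2-1/(2\sqrt d)$. This value is not new (see Ref. [5]), and it can be verified as follows. The lower bound is Eq. (5) with $\|I\|\le2\sqrt d$. To attain it, suppose that $\psi$ is a complex eigenvector of the FF $k$-cube with $|\psi(x)|=1$ and eigenvalue $\sqrt k$. For $z\in\{0,1\}$ put

$$
\psi'(x,z)=i^z\psi(x)\,e^{i\varphi\eta},\qquad \eta=(-1)^{x_1+\dots+x_k+z},\qquad 2\varphi=\arg(\sqrt k+i).
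$$

On the $(k+1)$-cube, $I\psi'=e^{-2i\varphi\eta}(\sqrt k+i\eta)\,\psi'=\sqrt{k+1}\,\psi'$. Starting from $k=0$, this produces the required XY state. Since $\rho_d<2\sqrt d$ for all $d\ge2$, the couplings (6) give vector spins a larger misfit than the FF model already on the square lattice.

The proof of (i) also explains why unfrustrated plaquettes can raise the ground-state energy. In the FF model $I^2-2d=\sum_jK_j$. The terms $K_j$ describe two steps along a straight line, which no plaquette can cancel. They commute and can add up to $2d$. The unfrustrated plaquettes of Eq. (6) make them anticommute, so that they add only in quadrature. The price is the middle term of Eq. (8), and the total is about $\sqrt2\,d$ instead of $2d$.

A limit to further improvement follows from a standard argument [14]. Choose the spins of one sublattice at random and align every other spin with its field. For any couplings this gives

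$$
\mu_{\max}(d)\le\frac12-\frac12\binom{2d}{d}4^{-d}\simeq\frac12-\frac{0.282}{\sqrt d}.
$$

In summary, frustrating every plaquette maximizes the Ising misfit of the hypercubic lattice only for $d\le2$. In high dimensions, explicit couplings reduce the magnitude of the ground-state energy per spin from $(1+o(1))\sqrt d$ to less than $0.92\sqrt d$.

The exact value of $\mu_{\max}(d)$ remains open for every $d\ge3$, and so does its large-$d$ coefficient between $0.282$ and $0.46$. For $d=3$, $5$ and $6$ the better couplings were obtained by averaging, and explicit examples with a sizable gain would be of interest.
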